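\documentclass[letterpaper]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem,tikz-cd}
\usepackage{hyperref}

\newlist{enumroman}{enumerate}{1}
\setlist[enumroman]{font=\normalfont,label=(\roman*),leftmargin=0.3in}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\kk{\Bbbk}
\def\II{\mathbb{I}}
\def\JJ{\mathbb{J}}
\def\KK{\mathbb{K}}
\def\TT{\mathbf{T}}
\def\tri{\mathbf{t}}
\def\OM{\boldsymbol{\Omega}}
\def\cOM{\Omega^{\square}}
\def\cP{P^{\square}}
\def\Seq{\mathbf{S}}
\def\ii{\boldsymbol{i}}
\def\jj{\boldsymbol{j}}
\def\tSz{t_{\mathrm{Sz}}}
\def\fSz{f_{\mathrm{Sz}}}
\def\id{\mathrm{id}}
\def\AW{\mathit{AW}}
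\def\gen#1{\langle#1\rangle}
\def\up#1{\lceil#1\rceil}
\let\phi\varphi
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\hSz}{\widehat{Sz}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The Szczarba maps and the cubical path construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau$ be a twisting function from an arbitrary simplicial set $X$ to a
simplicial group $G$, and let $F$ be a $G$-space. We show that Szczarba's
twisted shuffle map, like his twisting cochain, is induced by a simplicial map.
This map is a weak equivalence from a triangulated cubical model to
$X\times_\tau F$. We extend the twisted shuffle map to a natural contraction of
comodules and modules, and we identify Szczarba's twisted tensor product with
Shih's. We also prove that comultiplicativity characterizes Szczarba's maps
among the natural formulas that involve only products of values of $\tau^{-1}$,
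and that it cannot be strengthened to compatibility with a cup-$1$ coproduct.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a non-empty simplicial set, $G$ a simplicial group and $F$ a left
$G$-space. To a twisting function $\tau\colon X_{>0}\to G$, Szczarba~\cite{Sz}
associated two maps on normalized chains with coefficients in a commutative
ring~$\kk$. The first is a twisting cochain $\tSz\colon C(X)\to C(G)$. It amounts
to a morphism of differential graded algebras (dgas)
\begin{equation}
  \fSz\colon \OM\,C(\bar X)\to C(G)
\end{equation}
defined on the cobar construction, where $\bar X$ is $X$ with all vertices
identified. The second is the \emph{twisted shuffle map}
\begin{equation}
  \psi\colon C(X)\otimes_{\tSz}C(F)\to C(X\times_\tau F),
\end{equation}
a quasi-isomorphism that computes the homology of the bundle $X\times_\tau F$.
Franz~\cite{F2} proved by direct calculation that both are morphisms of
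differential graded coalgebras (dgcs).

For $\fSz$ there is a geometric reason. The main theorem of~\cite{F3} says that
for $1$-reduced $X$ the map $\fSz$ comes from a morphism of simplicial monoids
$f\colon\TT\cOM X\to G$, where $\cOM X$ is the cubical cobar construction and
$\TT$ denotes triangulation. In the language of simplicial categories, the map
$f$ is due to Hinich~\cite{Hi} and Minichiello--Rivera--Zeinalian
\cite{MRZ,MRZ2}, who need no assumption on~$X$. None of these constructions
covers $\psi$, a gap that is pointed out in~\cite[Sec.~1]{F3}. Cai~\cite{Cai} has
constructed variants of $\tSz$ and $\psi$ for simplicial monoids, without
considering diagonals.

Our main result extends the theorem of~\cite{F3} from the structure group to the
whole bundle. It involves the \emph{cubical path construction} $\cP X$, a right
$\cOM X$-module with one generating $n$-cube for each $n$-simplex of~$X$. This
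is a version with connections of the models for the path fibration due to
Kadeishvili--Saneblidze~\cite{KS} and Rivera--Saneblidze~\cite{RS}.

\begin{theorem}\label{thm:intro-main}
Szczarba's operators induce, along with $f$, an $f$-equivariant simplicial map
$\TT\cP X\to X\times_\tau G$. The resulting map
\[
  \hat f_F\colon E_F\coloneqq\TT\cP X\times_{\TT\cOM X}F\to X\times_\tau F
\]
is a weak equivalence, and it is the pull-back of a weak equivalence $QX\to X$
that depends only on~$X$. The twisted shuffle map factors as
\[
  C(X)\otimes_{\tSz}C(F)\xrightarrow{\;\kappa\;}C(E_F)
  \xrightarrow{C(\hat f_F)}C(X\times_\tau F),
\]
where $\kappa$ is a quasi-isomorphism of dgcs given by ordinary shuffle maps.
\end{theorem}

See Theorem~\ref{thm:main} for the full statement. It explains in particular why
$\psi$ is a dgc map.

Of the $n!$ top-dimensional simplices in a generating $n$-cube of $\cP X$,
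exactly one covers the whole base simplex. We use it to compare $X\times_\tau F$
with $X\times F$, which leads to our second result.

\begin{theorem}\label{thm:intro-contraction}
The map $\psi$ is part of a natural contraction of $C(X\times_\tau F)$ onto
$C(X)\otimes_{\tSz}C(F)$. The projection and the homotopy are maps of left
$C(X)$-comodules and, for $F=G$, of right $C(G)$-modules.
\end{theorem}

Shih's twisted tensor product $C(F)\otimes_{\tSz}C(X)$, which has the factors in
the other order, comes with such a contraction by construction~\cite{Sh,F1}. For
$\fSz$ and the Kan loop group, a contraction was found by Hess--Tonks~\cite{HT}.
The case of $\psi$ is left open in the comparisons of Szczarba's and Shih's
constructions in \cite[Sec.~7]{F1} and \cite[Sec.~10]{F2}, and so is the precise
relation between the two twisted tensor products. We show in
Corollary~\ref{thm:shih} that they are naturally isomorphic. In particular,
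Shih's complex is a dgc model for the bundle, too.

We then ask to what extent comultiplicativity determines Szczarba's formulas.
They involve only products of values of $\sigma=\tau^{-1}$. The identities
satisfied by $\sigma$ make sense in any simplicial monoid~$M$. We call a
function obeying them a \emph{right twisting function}; $\tSz$ is defined for all
of these.

\begin{theorem}\label{thm:intro-unique}
Let $\kk$ be an integral domain. Then $\tSz$ is the only non-zero
comultiplicative twisting cochain $C(X)\to C(M)$ that is naturally defined for
all right twisting functions from reduced simplicial sets to simplicial monoids.
\end{theorem}

Theorem~\ref{thm:unique} treats arbitrary coefficients and characterizes $\psi$
in a similar way. Hinich~\cite[Sec.~2.6]{Hi} observed that his version of $f$ is
unique as a map of cosimplicial simplicial categories. We allow arbitrary linear
combinations of simplices, and comultiplicativity forces them to come from a
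simplicial map. An earlier characterization of $\tSz$, which does not involve
the diagonal of $C(G)$, is due to Morace--Prout\'e~\cite{MP}.

Two examples mark the limits of these results. Theorem~\ref{thm:intro-unique}
fails if one considers only groups instead of all monoids
(Proposition~\ref{thm:groups}). Moreover, for the Kan loop group $GS^2$ of the
$2$-sphere no quasi-isomorphism of dgas $\OM\,C(S^2)\to C(GS^2)$ respects a
natural cup-$1$ coproduct (Proposition~\ref{thm:cup1}). Hence the zigzag of
$E_\infty$-coalgebras obtained by Medina-Mardones--Rivera, as discussed in
\cite[Sec.~1]{F2}, cannot be replaced by $\fSz$ or by any other dga map in that
direction.

\section{Preliminaries}

\subsection{Simplicial sets}

We write $[n]=\{0,\dots,n\}$. The coface and codegeneracy maps are denoted by
$\delta_i$ and $\eta_i$, and the top simplex of $\Delta^n$ by $\iota_n$. For
$x\in X_n$ and a weakly increasing sequence $\jj=(j_0,\dots,j_m)$ in $[n]$, we let
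$x(\jj)\in X_m$ be the simplex with these vertices. The complex $C(X)$ carries
the Alexander--Whitney diagonal. The shuffle map $\nabla$ is associative and a
morphism of dgcs.

\subsection{Twisting functions}

A \emph{right twisting function} with values in a simplicial monoid $M$ is a map
$\sigma\colon X_{>0}\to M$ of degree $-1$ such that
\begin{equation}\label{eq:twisting}
\begin{aligned}
  \sigma(d_1x)&=d_0\sigma(x)\cdot\sigma(d_0x), &
  d_k\sigma(x)&=\sigma(d_{k+1}x)\quad(k>0),\\
  \sigma(s_0x)&=1, &
  s_k\sigma(x)&=\sigma(s_{k+1}x)\quad(k\ge0).
\end{aligned}
\end{equation}
If $M=G$ is a group, this says that $\tau(x)=\sigma(x)^{-1}$ is a twisting
function in the usual sense. In this case $X\times_\tau F$ has the same simplices
and structure maps as $X\times F$, except that
$d_0(x,y)=(d_0x,\tau(x)\,d_0y)$.

For a twisting cochain $t\colon C(X)\to A$ and a left dg $A$-module $N$, the
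differential of $C(X)\otimes_tN$ is given for $x\in X_n$ by
\begin{equation}\label{eq:twisted-d}
  d(x\otimes y)=dx\otimes y+(-1)^nx\otimes dy
  -\sum_{i=0}^{n-1}(-1)^i\,x(0\dots i)\otimes t(x(i\dots n))\,y.
\end{equation}

\subsection{Cubical sets}\label{sec:cubical}

We follow the conventions of~\cite{F3}. Cubical sets have faces $d_i^0$, $d_i^1$,
degeneracies $s_i$ and connections $\gamma_i$, the latter corresponding to the
minimum of two adjacent coordinates. Normalized chains are taken modulo the
images of the $s_i$ and $\gamma_i$. They carry the differential
$\sum_i(-1)^i(d_i^0-d_i^1)$ and the Serre diagonal. We write $Y\times Z$ for the
product that preserves colimits in each variable and satisfies
$\square^k\times\square^l=\square^{k+l}$. Then $C(Y\times Z)=C(Y)\otimes C(Z)$ as
dgcs.

Let $\II=\Delta^1$. For a permutation $\pi$ of $\{1,\dots,n\}$, let $u_\pi$ be
the $n$-simplex of $\II^n$ whose $l$-th vertex has the coordinates
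$\pi(1),\dots,\pi(l)$ equal to $1$ and the others equal to $0$. The triangulation
functor $\TT$ preserves colimits and sends $\square^n$ to $\II^n$. We need the
following facts \cite[Props.~5.2 \& 5.3]{F3}. There is a natural associative
isomorphism $\TT Y\times\TT Z\cong\TT(Y\times Z)$. The map
\begin{equation}
  \tri\colon C(Y)\to C(\TT Y),\qquad y\mapsto\sum_\pi\sgn(\pi)\,[y,u_\pi]
\end{equation}
is a natural morphism of dgcs, and
$\tri_{Y\times Z}=\nabla(\tri_Y\otimes\tri_Z)$ under these identifications.

\subsection{Flags}\label{sec:flags}

An \emph{$m$-flag} in $[n]$ is a sequence
$S=(S_0\supseteq\dots\supseteq S_m)$ of non-empty subsets of $[n]$. Flags form a
simplicial set, in which faces omit and degeneracies repeat a member. We apply
operations on subsets to flags member by member. This defines the weakly
increasing sequence $\min S$, the flag $\phi(S)$ for a monotone map $\phi$ and,
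for $i\in S_m$, the flags $S_{\le i}$ and $S_{\ge i}$.

Let $\JJ_n$ consist of the flags all of whose members contain $n$, and $\KK_n$ of
those all of whose members contain $0$ and $n$. We identify $\JJ_n$ with $\II^n$
by letting the $(i+1)$-st coordinate of a subset be $0$ if the subset
contains~$i$, and $1$ otherwise. The map $S\mapsto S^+=\{0\}\cup(S+1)$ identifies
$\JJ_n=\II^n$ with $\KK_{n+1}$.

Set $\Seq_n=[n-1]\times\dots\times[0]$. For $\ii=(i_1,\dots,i_n)\in\Seq_n$ we
write $|\ii|=i_1+\dots+i_n$. We define an $n$-flag $S^{\ii}\in\JJ_n$ by starting
with $[n]$ and deleting, in the $l$-th step, the $(i_l+1)$-st smallest remaining
element. As $\ii$ varies, $S^{\ii}$ runs through the simplices $u_\pi$. Moreover,
$|\ii|$ is the number of inversions of $\pi$, so that
$\sgn(\pi)=(-1)^{|\ii|}$.

\section{The Szczarba operators}

Fix a right twisting function $\sigma\colon X_{>0}\to M$. Let $x\in X_n$ and
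$0\le a\le b\le j_0\le\dots\le j_m\le n$. We set
\begin{equation}
  \sigma_x(a,b;\jj)=d_0\,\sigma\bigl(x(a,b,\jj)\bigr)\in M_m.
\end{equation}

\begin{lemma}\label{thm:sigma}
The element $\sigma_x(a,b;\jj)$ depends simplicially on $\jj$. For
$a\le b\le c\le j_0$ one has
\begin{gather}
  \label{eq:cocycle}
  \sigma_x(a,a;\jj)=1,\qquad
  \sigma_x(a,c;\jj)=\sigma_x(a,b;\jj)\,\sigma_x(b,c;\jj),\\
  \label{eq:recover}
  \sigma_x(a,j_0;\jj)=\sigma(x(a,\jj)).
\end{gather}
\end{lemma}

\begin{proof}
By~\eqref{eq:twisting} we have $d_id_0\sigma(z)=d_0\sigma(d_{i+2}z)$ and
$s_id_0\sigma(z)=d_0\sigma(s_{i+2}z)$ for $i\ge0$, which is the first claim. The
first identity in~\eqref{eq:cocycle} follows from $\sigma(s_0z)=1$. For the
second, apply $d_0$ to $\sigma(d_1z)=d_0\sigma(z)\,\sigma(d_0z)$ with
$z=x(a,b,c,\jj)$, and use $d_0d_0\sigma(z)=d_0\sigma(d_2z)$. Finally,
\eqref{eq:recover} is the identity $d_0\sigma(s_1z)=\sigma(z)$ for $z=x(a,\jj)$.
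\end{proof}

Let $S$ be an $m$-flag in $[n]$ whose members have the same maximum~$b$. For
$k\le b$, let $\up{k}_S$ be the weakly increasing sequence whose $l$-th entry is
the smallest element of $S_l$ that is at least~$k$. For $0\le a\le\min S_0$ we
define
\begin{equation}
  W_x(a;S)=\prod_{k=a+1}^{b}\sigma_x\bigl(k-1,k;\up{k}_S\bigr)\in M_m,
\end{equation}
where the factors are ordered by increasing~$k$.

\begin{lemma}\label{thm:W}
For fixed $a$ and $b$, the element $W_x(a;S)$ depends simplicially on $S$.
Moreover:
\begin{enumroman}
\item\label{W1} $W_{\phi^*x}(a;S)=W_x(\phi(a);\phi(S))$ for any monotone map
  $\phi\colon[n']\to[n]$ and any flag $S$ in $[n']$ as above.
\item\label{W2} $W_x(a;S)=W_x(a;S_{\le i})\,W_x(i;S_{\ge i})$ for any $i\in S_m$.
\item\label{W3} $W_x(a;S)=\sigma(x(a,\min S))\,W_x(\min S_0;S)$.
\end{enumroman}
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{thm:sigma}.

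\ref{W1}: By~\eqref{eq:cocycle}, the $k$-th factor on the left is
\[
  \sigma_x\bigl(\phi(k-1),\phi(k);\phi(\up{k}_S)\bigr)
  =\prod_{\phi(k-1)<l\le\phi(k)}\sigma_x\bigl(l-1,l;\phi(\up{k}_S)\bigr).
\]
For $l$ in this range, $\phi(s)\ge l$ is equivalent to $s\ge k$. Hence
$\phi(\up{k}_S)=\up{l}_{\phi(S)}$. Now take the product over all~$k$.

\ref{W2}: As $i$ lies in all members of $S$, the sequence $\up{k}_S$ equals
$\up{k}_{S_{\le i}}$ for $k\le i$ and $\up{k}_{S_{\ge i}}$ for $k>i$.

\ref{W3}: For $k\le\min S_0$ we have $\up{k}_S=\min S$. By~\eqref{eq:cocycle}
and~\eqref{eq:recover}, the corresponding factors multiply to
$\sigma_x(a,\min S_0;\min S)=\sigma(x(a,\min S))$.
\end{proof}

We recall Szczarba's definitions~\cite{Sz}, with the signs of \cite{HT,F2}. If
$D$ is the simplicial operator $z\mapsto z(\jj)$, then its derived operator $D'$
is $z\mapsto z(0,\jj+1)$. For $\ii\in\Seq_n$ and $0\le k\le n$, the operator
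$D_{\ii,k}$ takes $(n-k)$-simplices to $n$-simplices. It is the identity for
$n=0$. For $n>0$ and $\ii'=(i_2,\dots,i_n)$ it is
\begin{equation}\label{eq:D}
  D_{\ii,k}=\begin{cases}
    D'_{\ii',k}\,s_0\,d_{i_1-k}&\text{if $k<i_1$,}\\
    D'_{\ii',k}&\text{if $k=i_1$,}\\
    D'_{\ii',k-1}\,s_0&\text{if $k>i_1$.}
  \end{cases}
\end{equation}
The two kinds of \emph{Szczarba operators} are
\begin{align}
  \Sz_{\ii}x&=\prod_{k=0}^{n}D_{\ii,k}\,\sigma(d_0^kx)
  &&\text{for $x\in X_{n+1}$,}\\
  \hSz_{\ii}x&=\Bigl(D_{\ii,0}\,x,\;\prod_{k=1}^{n}D_{\ii,k}\,\sigma(d_0^{k-1}x)\Bigr)
  &&\text{for $x\in X_n$.}
\end{align}
The twisting cochain $\tSz$ vanishes on vertices, sends an edge $x$ to
$\sigma(x)-1$ and any other simplex $x$ to
$\sum_{\ii}(-1)^{|\ii|}\Sz_{\ii}x$. If $M=G$ is a group, we regard
$\hSz_{\ii}x$ as a simplex of $X\times_\tau G$. The twisted shuffle map is then
\begin{equation}\label{eq:psi}
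  \psi(x\otimes y)=\sum_{\ii\in\Seq_n}(-1)^{|\ii|}\,
  \mu_*\nabla\bigl(\hSz_{\ii}x\otimes y\bigr)
\end{equation}
for $x\in X_n$, where $\mu((x,g),y)=(x,gy)$.

The first of the following formulas is essentially contained in~\cite{MRZ,MRZ2}.

\begin{proposition}\label{thm:closed}
For any $\ii\in\Seq_n$ one has
\[
  \Sz_{\ii}x=W_x\bigl(0;(S^{\ii})^+\bigr)\qquad\text{and}\qquad
  \hSz_{\ii}x=\bigl(x(\min S^{\ii}),\,W_x(0;S^{\ii})\bigr).
\]
\end{proposition}

\begin{proof}
Write $S=S^{\ii}$. We claim that $D_{\ii,k}\,z=z(\up{k}_S-k)$. This is clear for
$n=0$. For $n>0$ and $S'=S^{\ii'}$ we have $S=([n],\delta_{i_1}(S'))$, hence
\[
  \up{k}_S=\begin{cases}
    \bigl(k,\delta_{i_1}(\up{k}_{S'})\bigr)&\text{if $k<i_1$,}\\
    \bigl(k,\up{k}_{S'}+1\bigr)&\text{if $k=i_1$,}\\
    \bigl(k,\up{k-1}_{S'}+1\bigr)&\text{if $k>i_1$.}
  \end{cases}
\]
After subtracting $k$, this is the recursion~\eqref{eq:D}, and the claim follows.

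By~\eqref{eq:recover} we have $\sigma(d_0^{k-1}x)=\sigma_x(k-1,k;\jj)$, where
$\jj=(k,\dots,\dim x)$. Since $\sigma_x$ is simplicial in its last argument, the
claim gives the second formula. It gives the first one as well because
$\up{k+1}_{S^+}=\up{k}_S+1$.
\end{proof}

\section{The cubical path construction}

The \emph{cubical cobar construction} $\cOM X$ is the cubical monoid generated by
an $(n-1)$-cube $\gen{x}$ for each $x\in X_n$, $n\ge1$. The relations are
$\gen{s_0v}=1$ for vertices $v$ and, for $0<i<n$,
\begin{equation}\label{eq:rel-Omega}
\begin{gathered}
  d_i^0\gen{x}=\gen{x(0\dots i)}\gen{x(i\dots n)},\qquad
  d_i^1\gen{x}=\gen{d_ix},\qquad \gamma_i\gen{x}=\gen{s_ix},
\end{gathered}
\end{equation}
as well as $s_1\gen{x}=\gen{s_0x}$ and $s_n\gen{x}=\gen{s_nx}$. It depends only
on~$\bar X$. For $1$-reduced $X$ it is the cubical monoid of \cite[Sec.~8]{F3},
and for reduced $X$ that of~\cite{RZ}, up to the orientation of the interval.

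Define $t_X\colon C(X)\to C(\cOM X)$ by sending vertices to $0$, an edge $x$ to
$\gen{x}-1$ and any other simplex $x$ to $\gen{x}$. This is a twisting cochain,
and it induces an isomorphism of dgas
\begin{equation}\label{eq:cobar-iso}
  \OM\,C(\bar X)\cong C(\cOM X),
\end{equation}
see \cite{RZ}, \cite[Thm.~3.3]{MMR} and, for the signs, \cite[Prop.~8.1]{F3}. In
particular, $C(\cOM X)$ is the free graded algebra on the cubes $\gen{x}$ with
$x$ non-degenerate. The diagonal of $\OM\,C(\bar X)$ is the one corresponding to
the Serre diagonal. A twisting cochain $C(\bar X)\to C(M)$ is
\emph{comultiplicative} if the induced dga map $C(\cOM X)\to C(M)$ is a dgc map.

The \emph{cubical path construction} $\cP X$ is the right $\cOM X$-module in
cubical sets generated by an $n$-cube $[x]$ for each $x\in X_n$, $n\ge0$. The
relations are $s_{n+1}[x]=[s_nx]$ and, for $0\le i<n$,
\begin{equation}\label{eq:rel-P}
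  d_{i+1}^0[x]=[x(0\dots i)]\gen{x(i\dots n)},\qquad
  d_{i+1}^1[x]=[d_ix],\qquad \gamma_{i+1}[x]=[s_ix].
\end{equation}

\begin{proposition}\label{thm:chains-P}
The assignment $x\otimes w\mapsto[x]\,w$ is an isomorphism of right dg
$C(\cOM X)$-modules $C(X)\otimes_{t_X}C(\cOM X)\to C(\cP X)$.
\end{proposition}

\begin{proof}
If $x$ is degenerate, then $[x]$ vanishes in $C(\cP X)$, so the map is
well-defined. From~\eqref{eq:rel-P} we get
\begin{align*}
  d[x]&=\sum_{i=0}^{n-1}(-1)^i\bigl([d_ix]-[x(0\dots i)]\gen{x(i\dots n)}\bigr)\\
  &=[dx]-\sum_{i=0}^{n-1}(-1)^i\,[x(0\dots i)]\,t_X(x(i\dots n)),
\end{align*}
in agreement with~\eqref{eq:twisted-d}. The module $C(\cP X)$ is generated by the
cubes $[x]$ and their iterated faces. Each of these is of the form $[x']\,w$,
so that our map is onto.

Let $cX=\Delta^0\star X$ be the cone over $X$, and let $cx$ be the cone over a
simplex $x$, with the apex as its first vertex. The relations for $[x]$ are among
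those for $\gen{cx}$. Hence $[x]\mapsto\gen{cx}$ defines an equivariant map
$\cP X\to\cOM(cX)$. By~\eqref{eq:cobar-iso}, the products
$\gen{cx}\gen{x_1}\cdots\gen{x_k}$ with non-degenerate $x,x_1,\dots,x_k\in X$ are
linearly independent in $C(\cOM(cX))$. This proves injectivity.
\end{proof}

For $x\in X_n$, we write $\gen{x;S}$ with $S\in\KK_n$ for the simplices in the
triangulation of $\gen{x}$, and $[x;S]$ with $S\in\JJ_n$ for those in the
triangulation of $[x]$. We put $\gen{x;S}=1$ if $n=0$.

\begin{lemma}\label{thm:presentation}
The simplicial monoid $\TT\cOM X$ and the right module $\TT\cP X$ over it are
generated by the simplicial maps $S\mapsto\gen{x;S}$ and $S\mapsto[x;S]$,
respectively. The following are defining relations.
\begin{enumroman}
\item\label{R1} If $\phi\colon[n']\to[n]$ is monotone with $\phi(n')=n$, then
  $[\phi^*x;S]=[x;\phi(S)]$. If in addition $\phi(0)=0$, then
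  $\gen{\phi^*x;S}=\gen{x;\phi(S)}$.
\item\label{R2} If $i$ lies in all members of $S$, then
  \begin{align*}
    [x;S]&=[x(0\dots i);S_{\le i}]\,\gen{x(i\dots n);S_{\ge i}-i},\\
    \gen{x;S}&=\gen{x(0\dots i);S_{\le i}}\,\gen{x(i\dots n);S_{\ge i}-i}.
  \end{align*}
\end{enumroman}
\end{lemma}

\begin{proof}
Since $\TT$ preserves colimits and is strong monoidal, it takes presentations of
monoids and modules to presentations. It remains to translate the relations. The
face $d_{i+1}^0$ of $\JJ_n$ consists of the subsets containing $i$, which
gives~\ref{R2}. The inclusion of the face $d_{i+1}^1$ is $S\mapsto\delta_i(S)$.
The map $\JJ_{n+1}\to\JJ_n$, $S\mapsto\eta_i(S)$ takes the minimum of the
coordinates $i+1$ and $i+2$ if $i<n$, and it drops the last coordinate if $i=n$.
So the remaining relations for $[x]$ are the instances of~\ref{R1} where $\phi$
is a coface or codegeneracy map. These imply the general case by composition.
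The argument for $\gen{x}$ is the same, except that $\eta_0$ now drops the first
coordinate.
\end{proof}

Let $QX=\TT\cP X\times_{\TT\cOM X}*$ be the orbit space of $\TT\cP X$.

\begin{proposition}\label{thm:q}
The map $q\colon QX\to X$, $[x;S]\mapsto x(\min S)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Let $Q^n$ be the simplicial set of all flags in $[n]$ modulo the relations
$S\sim S_{\le i}$, where $i$ lies in all members of $S$. For such an $i$ and any
monotone map $\phi$ we have $\phi(S_{\le i})=\phi(S)_{\le\phi(i)}$. Hence
$Q^\bullet$ is a cosimplicial simplicial set, and $\min$ is a cosimplicial map
$Q^\bullet\to\Delta^\bullet$. Lurie \cite[Prop.~2.2.2.7]{Lu} shows that the
induced map
\[
  \operatorname*{colim}_{\Delta^n\to X}Q^n\to X
\]
is a weak equivalence for every $X$. (He orders subsets by inclusion and uses
maxima. Our statement is the opposite of his, applied to $X^{\mathrm{op}}$.)

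The colimit consists of the pairs $(x,S)$, with $x\in X_n$ and $S$ a flag in
$[n]$, modulo $(x,S)\sim(x,S_{\le i})$ and $(\phi^*x,S)\sim(x,\phi(S))$ for all
monotone $\phi$. By Lemma~\ref{thm:presentation}, $[x;S]\mapsto(x,S)$ defines a
map from $QX$ to the colimit. In the other direction, send $(x,S)$ to
$[x(0\dots i);S_{\le i}]$ for some $i$ lying in all members of~$S$. By
Lemma~\ref{thm:presentation}\,\ref{R2} this does not depend on $i$ and respects
the first relation, and by part~\ref{R1} it respects the second. The two maps are
mutually inverse.
\end{proof}

\section{The main result}

\begin{theorem}\label{thm:main}
Let $\sigma\colon X_{>0}\to M$ be a right twisting function.
\begin{enumroman}
\item\label{M1} The formula $f\gen{x;S}=W_x(0;S)$ defines a morphism of
  simplicial monoids $f\colon\TT\cOM X\to M$. It sends $\gen{x;(S^{\ii})^+}$ to
  $\Sz_{\ii}x$, and $C(f)\,\tri=\fSz$.
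\end{enumroman}
Assume now that $M=G$ is a group, and let $F$ be a left $G$-space.
\begin{enumroman}[resume]
\item\label{M2} The formula
  \[
    \hat f[x;S]=\bigl(x(\min S),\,W_x(\min S_0;S)\bigr)
  \]
  defines an $f$-equivariant simplicial map
  $\hat f\colon\TT\cP X\to X\times_\tau G$. It sends $[x;S^{\ii}]$ to
  $\hSz_{\ii}x$.
\item\label{M3} Set $E_F=\TT\cP X\times_{\TT\cOM X}F$ and
  $\hat f_F(z,y)=\mu(\hat f(z),y)$. The square
  \[
  \begin{tikzcd}
    E_F\arrow{r}{\hat f_F}\arrow{d}&X\times_\tau F\arrow{d}\\
    QX\arrow{r}{q}&X
  \end{tikzcd}
  \]
  is Cartesian, and its horizontal maps are weak equivalences.
\item\label{M4} The complex $C(X)\otimes_{\tSz}C(F)$ is a quotient dgc of
  $C(\cP X)\otimes C(F)$. The map $\nabla(\tri\otimes1)$ induces a
  quasi-isomorphism of dgcs
  \[
    \kappa\colon C(X)\otimes_{\tSz}C(F)\to C(E_F),
  \]
  and $C(\hat f_F)\,\kappa=\psi$.
\end{enumroman}
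\end{theorem}

Part~\ref{M1} is the result of \cite{Hi,MRZ,F3} recalled in the introduction. For
the other parts we use the standard trivialization of a bundle over a simplex.

\begin{lemma}\label{thm:trivialization}
For any $x\in X_n$, the following map is simplicial:
\[
  \Theta_x\colon\Delta^n\times G\to X\times_\tau G,\qquad
  (\jj,g)\mapsto\bigl(x(\jj),\,\tau(x(0,\jj))\,g\bigr).
\]
\end{lemma}

\begin{proof}
Put $z=x(0,\jj)$. Compatibility with $d_0$ is the identity
$\tau(d_0z)\,d_0\tau(z)=\tau(d_1z)$. For the other operators it follows from the
two identities on the right of~\eqref{eq:twisting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{M1}: By Lemma~\ref{thm:W}, the maps $S\mapsto W_x(0;S)$ are simplicial, and
parts \ref{W1} and~\ref{W2} of that lemma give the relations from
Lemma~\ref{thm:presentation}. Hence $f$ is well-defined. Its values on the top
simplices are given by Proposition~\ref{thm:closed}. It follows that
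$C(f)\,\tri\,t_X=\tSz$. Since $C(f)\,\tri$ is multiplicative, it equals $\fSz$.

\ref{M2}: Lemma~\ref{thm:W}\,\ref{W3} shows that
\[
  \hat f[x;S]=\Theta_x\bigl(\min S,\,W_x(0;S)\bigr),
\]
so this expression is simplicial in $S$. We check the relations using the formula
in the statement. A monotone map commutes with taking minima. Together with
Lemma~\ref{thm:W}\,\ref{W1} this gives $\hat f[\phi^*x;S]=\hat f[x;\phi(S)]$. If
$i$ lies in all members of $S$, then $\min S=\min S_{\le i}$. Parts \ref{W2}
and~\ref{W1} of the same lemma therefore yield
\begin{align*}
  \hat f[x;S]&=\bigl(x(\min S_{\le i}),\,W_x(\min S_0;S_{\le i})\bigr)\cdot
  W_x(i;S_{\ge i})\\
  &=\hat f[x(0\dots i);S_{\le i}]\cdot f\gen{x(i\dots n);S_{\ge i}-i}.
\end{align*}
Thus $\hat f$ is well-defined. The last claim follows from
Proposition~\ref{thm:closed} because $\min S_0^{\ii}=0$.

\ref{M3}: We start with $F=G$. The map $\hat f_G$ is equivariant for the right
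actions of $G$, and it induces $q$ on the orbit spaces. As $G$ acts freely on the
target, $\hat f_G$ maps each orbit bijectively to an orbit. This means that the
square is Cartesian. Now $X\times_\tau G\to X$ is a Kan fibration, and $q$ is a
weak equivalence by Proposition~\ref{thm:q}. Hence its pull-back $\hat f_G$ is a
weak equivalence, too.

For general $F$, the top row is obtained by applying $-\times_GF$ to $\hat f_G$,
so the square is again Cartesian. Moreover, $\hat f_G\times\id_F$ is a weak
equivalence between free $G$-spaces. It therefore induces a weak equivalence of
orbit spaces, and this is the map $\hat f_F$.

\ref{M4}: By Proposition~\ref{thm:chains-P} we have
\[
  C(X)\otimes_{\tSz}C(F)=C(\cP X)\otimes_{C(\cOM X)}C(F).
\]
The right-hand side is the coequalizer of two maps
\[
  C(\cP X)\otimes C(\cOM X)\otimes C(F)\rightrightarrows C(\cP X)\otimes C(F).
\]
Both are dgc maps, by Section~\ref{sec:cubical} and part~\ref{M1}. Hence the
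coequalizer is a quotient dgc. The composition
\[
  C(\cP X)\otimes C(F)\xrightarrow{\nabla(\tri\otimes1)}C(\TT\cP X\times F)\to C(E_F)
\]
is a dgc map. It coequalizes the two maps because $\tri$ is compatible with
products and $\nabla$ is associative. This defines $\kappa$. Since
$\tri[x]=\sum_{\ii}(-1)^{|\ii|}[x;S^{\ii}]$, part~\ref{M2} shows that
$C(\hat f_F)\,\kappa$ is given by~\eqref{eq:psi}. Finally, $\psi$ is a
quasi-isomorphism by \cite[Thm.~2.4]{Sz} or Theorem~\ref{thm:contraction} below.
So is $C(\hat f_F)$, hence also $\kappa$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:contraction} shows that $\psi$ is split injective. Hence at most
one diagonal on $C(X)\otimes_{\tSz}C(F)$ makes it a dgc map. Our diagonal
therefore agrees with the one in \cite[Thm.~1.3]{F2}.
\end{remark}

\section{The contraction}

In this section $M=G$ is a group. Let $K$ be a simplicial monoid that acts on $F$
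from the right, commuting with $G$. The main examples are $K=1$ and $K=F=G$. Both
$C(X)\otimes_{\tSz}C(F)$ and $C(X\times_\tau F)$ are right dg $C(K)$-modules via
the shuffle map. They are also left dg $C(X)$-comodules, the second one via
\begin{equation}\label{eq:coaction}
  (x,y)\mapsto\sum_i x(0\dots i)\otimes d_0^{\,i}(x,y).
\end{equation}
The same applies to the untwisted complexes. We call a homogeneous linear map
between such complexes \emph{admissible} if it is natural, $C(X)$-colinear and
$C(K)$-linear, with the usual Koszul signs. It need not be a chain map.
Admissible maps are closed under sums and compositions, and under the graded
commutator $[d,-]$ with the differentials.

\begin{theorem}\label{thm:contraction}
There are an admissible chain map
$\rho\colon C(X\times_\tau F)\to C(X)\otimes_{\tSz}C(F)$ and an admissible
endomorphism $h$ of $C(X\times_\tau F)$ of degree $1$ such that
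\[
  \rho\,\psi=1,\qquad [d,h]=1-\psi\rho,\qquad
  h\,\psi=0,\qquad \rho\,h=0,\qquad h\,h=0.
\]
\end{theorem}

We use two known facts. The first is that $\psi$ is an admissible chain map
\cite[Prop.~7.1]{F1}; linearity over $C(K)$ is immediate from~\eqref{eq:psi} and
the associativity of $\nabla$. The second concerns the Alexander--Whitney map
$\AW\colon C(X\times F)\to C(X)\otimes C(F)$ and the Eilenberg--Mac\,Lane homotopy
$H$. With a suitable sign for $H$, they satisfy
\begin{equation}\label{eq:EZ}
  \AW\,\nabla=1,\quad [d,H]=1-\nabla\AW,\quad
  H\nabla=0,\quad \AW H=0,\quad HH=0,
\end{equation}
and they are admissible. For $H$ this follows by naturality from the diagrams
($\mathrm A_1$) and ($\mathrm B_2$) in \cite[Props.~3.1 \& 3.2]{F1}, and for
$\AW$ from the analogous diagrams in \cite[Sec.~5]{F1}.

We filter all complexes by the skeleta of $X$. Natural maps preserve this
filtration. We write $a\equiv b$ if $a-b$ strictly lowers it. The filtration is
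finite in each degree. Hence an admissible endomorphism $v\equiv1$ has the
admissible inverse $\sum_{j\ge0}(1-v)^j$.

Define $\omega\colon X\to G$ of degree $0$ by $\omega(x)=1$ for vertices and
$\omega(x)=s_0\bigl(\sigma(x)\,\omega(d_0x)\bigr)$ otherwise. Thus
$\omega(x)=\prod_{k=1}^ns_0^k\,\sigma(d_0^{k-1}x)$ for $x\in X_n$, so that
$\hSz_{(0,\dots,0)}x=(x,\omega(x))$. Consider the bijection
\begin{equation}
  \Gamma\colon X\times F\to X\times_\tau F,\qquad(x,y)\mapsto(x,\omega(x)\,y).
\end{equation}
It is not simplicial in general.

\begin{lemma}\label{thm:Gamma}
The map $\Gamma$ induces an admissible isomorphism of graded modules
$C(X\times F)\to C(X\times_\tau F)$. One has $d\,\Gamma\equiv\Gamma d$ and
$\psi\equiv\Gamma\,\nabla$.
\end{lemma}

\begin{proof}
We have $\omega(s_0x)=s_0\omega(x)$ by definition. For $i>0$, induction on the
dimension gives
\[
  \omega(s_ix)=s_0s_{i-1}\bigl(\sigma(x)\,\omega(d_0x)\bigr)=s_i\,\omega(x).
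\]
Also, $\tau(x)\,d_0\omega(x)=\omega(d_0x)$. Hence $\Gamma$ commutes with $d_0$ and
all degeneracies. It also commutes with the projections to $X$ and with the
action of $K$. The normalization, the coaction~\eqref{eq:coaction} and the action
of $C(K)$ involve only these operations. This proves the first claim.

Write $x=\eta^*x'$, where $x'$ is a non-degenerate $p$-simplex and $\eta$ is
surjective, and let $i>0$. If $\eta\,\delta_i$ is surjective, then
$d_i\omega(x)=(\eta\,\delta_i)^*\omega(x')=\omega(d_ix)$, and so
$d_i\Gamma(x,y)=\Gamma d_i(x,y)$. Otherwise $d_ix$ lies in the $(p-1)$-skeleton.
Therefore $d\,\Gamma\equiv\Gamma d$.

The sequence $\min S^{\ii}$ takes all values in $[n]$ only for
$\ii=(0,\dots,0)$. By Proposition~\ref{thm:closed}, all other terms
in~\eqref{eq:psi} lie over the $(n-1)$-skeleton. The remaining term is
$\Gamma\,\nabla(x\otimes y)$ because $\omega$ commutes with degeneracies.
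\end{proof}

The rest of the argument is in the spirit of homological perturbation theory.

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Set $a=\AW\,\Gamma^{-1}$ and $b=\Gamma H\,\Gamma^{-1}$. From~\eqref{eq:EZ} and
Lemma~\ref{thm:Gamma} we obtain
\[
  a\,\psi\equiv1,\qquad[d,b]\equiv1-\psi a,\qquad b\,\psi\equiv0,\qquad
  a\,b=0,\qquad b\,b=0.
\]
We successively define the admissible maps
\[
  r=(a\,\psi)^{-1}a,\qquad c=b\,(1-\psi r),\qquad v=[d,c]+\psi r.
\]
Then $r\psi=1$ and $rb=0$, hence $c\,\psi=0$, $rc=0$ and $cc=0$. Because $\psi$ is
a chain map, it follows that
\begin{equation}\label{eq:v}
  v\,\psi=\psi\qquad\text{and}\qquad v\,c=c\,d\,c=c\,v.
\end{equation}
Moreover, $r\equiv a$ and $c\equiv b$, so that $v\equiv1$. We can thus define the
admissible maps
\[
  \rho=r\,v^{-1}\qquad\text{and}\qquad h=c\,v^{-1}=v^{-1}c.
\]
The identities $\rho\,\psi=1$, $h\,\psi=0$, $\rho\,h=0$ and $h\,h=0$ follow
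from~\eqref{eq:v}. Since $[d,v]=\psi\,[d,r]$, we have
\[
  [d,v^{-1}]=-v^{-1}[d,v]\,v^{-1}=-\psi\,[d,r]\,v^{-1},
\]
and therefore $c\,[d,v^{-1}]=0$. This gives
\[
  [d,h]=[d,c]\,v^{-1}=(v-\psi r)\,v^{-1}=1-\psi\rho.
\]
In particular, $\psi\rho$ is a chain map. As $\psi$ is an injective chain map,
$\rho$ is a chain map, too.
\end{proof}

We turn to Shih's construction. Regard $F$ as a right $G$-space via
$y\cdot g=g^{-1}y$, and identify $F\times_\tau X$ with $X\times_\tau F$ by
swapping the factors. The differential of $C(F\times_\tau X)$ differs from that of
$C(F\times X)$ by a map lowering the filtration. The perturbation lemma therefore
turns an Eilenberg--Zilber contraction for $F\times X$ into a natural contraction
$(\AW^\tau,\nabla^\tau,H^\tau)$ of $C(F\times_\tau X)$ onto a twisted tensor
product, with $\AW^\tau\equiv\AW_{F,X}$ \cite{Sh}. If one starts with the opposite
Eilenberg--Mac\,Lane homotopy, then the twisting cochain is Szczarba's
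\cite[Thm.~6.2]{F1}.

\begin{corollary}\label{thm:shih}
The map
\[
  \theta=\AW^\tau\psi\colon C(X)\otimes_{\tSz}C(F)\to C(F)\otimes_{\tSz}C(X)
\]
is a natural isomorphism of complexes, and $\nabla^\tau\theta$ is naturally
homotopic to $\psi$. Consequently, $C(F)\otimes_{\tSz}C(X)$ has a natural dgc
structure for which $\nabla^\tau$ is naturally homotopic to a quasi-isomorphism
of dgcs.
\end{corollary}

\begin{proof}
By Lemma~\ref{thm:Gamma} we have $\theta\equiv\AW_{F,X}\,\Gamma\,\nabla$. We
evaluate the right-hand side on $x\otimes y$, where $x\in X_n$ and $y\in F_m$.
Modulo lower filtration, a term survives only if its second tensor factor is a
non-degenerate $n$-simplex. This singles out the shuffle that first runs through
$y$ and then through $x$. Hence $\theta$ induces the map
\[
  x\otimes y\mapsto(-1)^{nm}\,(g\,y)\otimes x
\]
on the associated graded modules, where $g\in G_0$ is the initial vertex of
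$\omega(x)$. This map is bijective, and so is $\theta$. Up to sign, $H^\tau\psi$
is a homotopy between $\nabla^\tau\theta$ and $\psi$. For the last claim,
transport the diagonal along $\theta$ and consider $\psi\,\theta^{-1}$.
\end{proof}

\section{Uniqueness}

\begin{lemma}\label{thm:rigid}
Let $Y$ be a cubical set and $N$ the nerve of a partially ordered set. Let
$\Phi\colon C(Y)\to C(N)$ be a dgc map that sends vertices to vertices. Then
$\Phi$ is determined by its values on the vertices.
\end{lemma}

\begin{proof}
Let $y$ be a $1$-cube, and set $a=\Phi(d_1^0y)$, $b=\Phi(d_1^1y)$ and
$z=\Phi(y)$. The identity $\Delta z=a\otimes z+z\otimes b$ says that each edge
occurring in $z$ goes from $a$ to $b$. Hence $z=0$ unless $a<b$. In the latter
case there is just one such edge, and $dz=b-a$ forces its coefficient to be~$1$.

Now let $n\ge2$. A non-degenerate $n$-simplex $z$ of $N$ is determined by the
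faces $z(0,1)$ and $z(1\dots n)$, and these are non-degenerate. Hence the
component
\[
  \Delta_{1,n-1}\colon C_n(N)\to C_1(N)\otimes C_{n-1}(N)
\]
of the diagonal is injective. For an $n$-cube $y$ we have
$\Delta_{1,n-1}\Phi(y)=(\Phi\otimes\Phi)\,\Delta_{1,n-1}\,y$, and the claim
follows by induction.
\end{proof}

We apply this to the universal right twisting function on $\Delta^n$. Let $M^n$ be
the free simplicial monoid on the disjoint union of the simplices
$\Delta^{\{k,\dots,n\}}$, $1\le k\le n$. We write its generators as $a_k(\jj)$,
where $\jj$ is a weakly increasing sequence in $\{k,\dots,n\}$. The formula
\begin{equation}
  \sigma(j_0,\dots,j_m)=\prod_{j_0<k\le j_1}a_k(j_1,\dots,j_m)
\end{equation}
satisfies~\eqref{eq:twisting}. It defines a right twisting function on $\Delta^n$,
and also on the reduced quotient $\bar\Delta^n$. Given any triple $(X,M,\sigma)$
and any $x\in X_n$, Lemma~\ref{thm:sigma} shows that
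\begin{equation}\label{eq:classify}
  x_*\colon M^n\to M,\qquad a_k(\jj)\mapsto\sigma_x(k-1,k;\jj)
\end{equation}
is the unique morphism compatible with $x\colon\Delta^n\to X$ and the twisting
functions. The free simplicial group $G^n\supset M^n$ on the same generators has
the analogous property for groups.

As a simplicial set, $M^n$ is a disjoint union of products of simplices, one for
each word in the letters $a_1,\dots,a_n$. It is therefore the nerve of a partially
ordered set, and $H_0(M^n)$ is the free algebra on these letters.

We say that a natural map $\psi'\colon C(X)\otimes_{\tSz}C(G)\to C(X\times_\tau G)$
is \emph{positive} if, for $X=\Delta^n$ and $G=G^n$, the chain
$\psi'(\iota_n\otimes1)$ involves only simplices $(\jj,w)$ with $w\in M^n$. The
twisted shuffle map is positive.

\begin{theorem}\label{thm:unique}
Let $\kk$ be any commutative ring.
\begin{enumroman}
\item\label{U1} Consider the triples $(X,M,\sigma)$ with $X$ reduced. The
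  comultiplicative twisting cochains $C(X)\to C(M)$ that are natural in these
  triples are exactly the multiples $e\,\tSz$ with $e\in\kk$ idempotent.
\item\label{U2} The twisted shuffle map is the only positive, right $C(G)$-linear
  dgc map $C(X)\otimes_{\tSz}C(G)\to C(X\times_\tau G)$ that is natural in all
  triples $(X,G,\tau)$.
\end{enumroman}
\end{theorem}

\begin{proof}
\ref{U1}: The twisting cochain $\tSz$ is comultiplicative by
Theorem~\ref{thm:main}\,\ref{M1}. So is the zero cochain, which corresponds to the
trivial morphism $\TT\cOM X\to M$. Splitting $\kk$ as $e\kk\times(1-e)\kk$, we see
that $e\,\tSz$ is a comultiplicative twisting cochain.

Conversely, let $\Phi\colon C(\cOM X)\to C(M)$ be a natural morphism of dg
bialgebras. For $X=\bar\Delta^1$ and $M=M^1$ we can write
$\Phi\gen{\iota_1}=\sum_{r\ge0}e_r\,a_1^r$. This element is group-like, so the
$e_r$ are orthogonal idempotents with sum $1$. By naturality,
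$\Phi\gen{x}=\sum_re_r\,\sigma(x)^r$ for every edge $x$. The $1$-cube
$\gen{\iota_2}$ connects $\gen{d_2\iota_2}\gen{d_0\iota_2}$ and
$\gen{d_1\iota_2}$. Hence
\[
  \sum_re_r\,a_1^r\,a_2^r=\sum_re_r\,(a_1a_2)^r\qquad\text{in $H_0(M^2)$,}
\]
which implies $e_r=0$ for $r\ge2$. Splitting $\kk$ as before, we may assume that
$e=e_1$ is $0$ or $1$.

The vertices of $\cOM X$ are the products of the $\gen{x}$ with $x$ an edge.
Therefore $\Phi$ sends vertices to vertices, and on them it agrees with the dgc
map induced by $e\,\tSz$. By Lemma~\ref{thm:rigid}, the two maps coincide for
$X=\bar\Delta^n$ and $M=M^n$. Using~\eqref{eq:classify}, we conclude that they
agree on $\gen{x}$ for every triple and every simplex $x$.

\ref{U2}: Let $\psi'$ be such a map, and take $X=\Delta^n$ and $G=G^n$. The map
$\Theta_{\iota_n}$ from Lemma~\ref{thm:trivialization} is an isomorphism, so
$N=\Theta_{\iota_n}(\Delta^n\times M^n)$ is the nerve of a partially ordered set.
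It is stable under the right action of $M^n$. It also contains all $(\jj,w)$ with
$w\in M^n$ because $\sigma(0,\jj)\in M^n$. Consider the dgc map
\[
  C(\cP X)\to C(X)\otimes_{\tSz}C(G)\xrightarrow{\psi'}C(X\times_\tau G),
  \qquad [x]\,w\mapsto\psi'(x\otimes1)\,\fSz(w).
\]
By positivity and naturality it takes values in $C(N)$. Since $G^0$ is trivial and
$\psi'$ preserves augmentations, we have $\psi'(x\otimes1)=(x,1)$ for each vertex
$x$. Hence a vertex $[x]\,w$ of $\cP X$ is sent to the vertex $(x,f(w))$. All this
holds for $\psi$ as well, so Lemma~\ref{thm:rigid} gives
$\psi'(\iota_n\otimes1)=\psi(\iota_n\otimes1)$. Naturality and $C(G)$-linearity
now imply $\psi'=\psi$.
\end{proof}

The proof of part~\ref{U1} uses non-degenerate edges, and we make no claim about
twisting cochains that are defined only for $1$-reduced simplicial sets. We now
show that the use of monoids is essential.

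\begin{proposition}\label{thm:groups}
Assume $\kk\ne0$. There is a comultiplicative twisting cochain $C(X)\to C(G)$,
natural in the triples $(X,G,\tau)$ with $X$ reduced, that agrees with $\tSz$ on
edges and differs from it on $2$-simplices.
\end{proposition}

\begin{proof}
We construct a natural map $\chi\colon X\to G$ of degree $0$, for all $X$, that
commutes with all $s_i$ and with $d_i$ for $i>0$. In dimension $n$ it is given by
an element $\chi(\iota_n)\in G^n_n$. Set $\chi=1$ in dimensions $0$ and $1$. Write
$b(\jj)=a_1(\jj)\,a_1(1,\dots,1)^{-1}\in G^2$, and let $\chi(\iota_2)$ be the
commutator of $b(1,1,2)$ and $b(1,2,2)$. Then
$d_1\chi(\iota_2)=d_2\chi(\iota_2)=1$. Since $G^1$ is abelian, $\chi$ is trivial
on degenerate $2$-simplices. However, $d_0\chi(\iota_2)$ is the commutator of
$b(1,2)$ and $b(2,2)$, which is not trivial.

Let $n\ge3$, and assume that $\chi$ has been defined below dimension $n$. The
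elements $\chi(d_i\iota_n)$ with $i>0$ form a horn in $G^n$; choose a filler $w$.
The groups $B^k=\bigcap_{i>0}\ker d_i\subset G^k_n$ form a cosimplicial group
$B^\bullet$. For $0\le i<n$ set
\[
  c_i=\bigl((\eta_i)_*w\bigr)^{-1}\,s_i\,\chi(\iota_{n-1})\in G^{n-1}_n.
\]
For $j>0$, the $j$-th faces of $(\eta_i)_*w$ and $s_i\chi(\iota_{n-1})$ are both
equal to $\chi(d_js_i\iota_{n-1})$. Hence $c_i\in B^{n-1}$. For $i\le j$ the
identities $\eta_j\eta_i=\eta_i\eta_{j+1}$ and $s_is_j=s_{j+1}s_i$ give
$(\eta_j)_*c_i=(\eta_i)_*c_{j+1}$. In any cosimplicial group, these conditions
imply that there is a $c\in B^n$ with $(\eta_i)_*c=c_i$ for all $i$, see the proof
of \cite[Prop.~X.4.9]{BK}. Then $\chi(\iota_n)=w\,c$ has the required properties.

The formula $\tau'(x)=\chi(d_0x)^{-1}\,\tau(x)\,d_0\chi(x)$ defines a twisting
function, namely that of the pseudo-cross section $x\mapsto(x,\chi(x))$ of
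$X\times_\tau G$. It agrees with $\tau$ on edges, but not on $\iota_2$. Let $t'$
be Szczarba's twisting cochain for $\tau'$. It is natural and comultiplicative.
The simplex $t'(\iota_2)=\tau'(\iota_2)^{-1}s_0\sigma(d_0\iota_2)$ differs from
the non-degenerate simplex
$\tSz(\iota_2)=\tau(\iota_2)^{-1}s_0\sigma(d_0\iota_2)$.
\end{proof}

\section{Cup-1 coproducts}

By a \emph{cup-$1$ coproduct} we mean any natural chain homotopy
$\Delta_1\colon C(Y)\to C(Y)\otimes C(Y)$ between the Alexander--Whitney diagonal
and its transpose, defined for all simplicial sets $Y$. Every natural $E_2$- or
$E_\infty$-structure extending the diagonal provides one.
Kaufmann--Medina-Mardones \cite[Sec.~5]{KMM} noted that the shuffle map does not
intertwine the standard cubical and simplicial cup-$1$ coproducts. For loop groups
the failure does not depend on any choice. Let $S^2=\Delta^2/\partial\Delta^2$.

\begin{proposition}\label{thm:cup1}
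Let $\kk$ be a field, $\Delta_1$ a cup-$1$ coproduct and
$\Phi\colon\OM\,C(S^2)\to C(GS^2)$ a dga map that is non-zero in degree $1$. Then
$\Delta_1(\im\Phi)$ is not contained in $\im\Phi\otimes\im\Phi$. Hence $\Phi$ does
not intertwine $\Delta_1$ with any operation on $\OM\,C(S^2)$.
\end{proposition}

This applies to every quasi-isomorphism of dgas, and in particular to $\fSz$.

\begin{proof}
For degree reasons we have $\Delta_1\iota_0=0$,
$\Delta_1\iota_1=\lambda\,\iota_1\otimes\iota_1$ and
\[
  \Delta_1\iota_2=\sum_{l=0}^2\bigl(\alpha_l\,d_l\iota_2\otimes\iota_2
  +\beta_l\,\iota_2\otimes d_l\iota_2\bigr)
\]
for some scalars. The homotopy relation for $\iota_1$ gives $\lambda=\pm1$. In the
relation for $\iota_2$, the coefficient of $d_1\iota_2\otimes d_1\iota_2$ gives
$\alpha_1-\beta_1=\lambda$. So $\alpha_1$ and $\beta_1$ do not both vanish.

The group $(GS^2)_0$ is trivial, $(GS^2)_1$ is free on one generator $g$, and
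$(GS^2)_2$ is free on $u=s_1g$ and $v=s_0g$. The algebra $\OM\,C(S^2)$ is free on
one generator of degree $1$. Let $z=\sum_{i\ne0}c_i\,g^i\ne0$ be its image. Then
$\im\Phi$ is spanned by the powers of $z$ in the algebra $C(GS^2)$, and
\[
  z^2=\sum_{i,j\ne0}c_i\,c_j\,(u^iv^j-v^iu^j).
\]
The simplices in this sum are distinct and non-degenerate. Choose $i$ with
$c_i\ne0$ and $|i|$ maximal. The simplex $w=u^iv^i$ has the faces $d_0w=d_2w=g^i$
and $d_1w=g^{2i}$. Hence $g^{2i}\otimes w$ and $w\otimes g^{2i}$ occur in
$\Delta_1(z^2)$ with the coefficients $\alpha_1c_i^2$ and $\beta_1c_i^2$, at least
one of which is non-zero. But $g^{2i}$ does not occur in $z$, so neither term
occurs in any element of $\im\Phi\otimes\im\Phi$.
\end{proof}

\end{document}
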